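\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Sharp $L^p$ estimates for discrete second order Riesz transforms\\ by two-point averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Domelevo and Petermichl showed that on products of cyclic groups the combinations $\sum_i\alpha_iR_i^2$ of second order Riesz transforms with $|\alpha_i|\le1$ have $L^p$ norm at most $p^*-1$, and that this is optimal on $\Z^N$ for $N\ge2$. We give a short, self-contained proof. The upper estimate follows from an inequality for averages over two neighbouring points and a maximum principle on a finite group. It needs no heat extension, stochastic integral or martingale inequality. Sharpness is proved directly on the lattice. The same argument gives the sharp real valued estimates with Choi constants.
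\end{abstract}

\section{Introduction}

Exact $L^p$ norms of singular integrals are usually reached through a special function with the right convexity. Pichorides \cite{Pic} found the norm of the Hilbert transform in this way. For second order Riesz transforms, the relevant function is the one Burkholder \cite{Bur84,Bur88} devised for martingale transforms. Nazarov and Volberg \cite{NV} derived from his theorem the bound $p^*-1$ for $R_1^2-R_2^2$ in the plane, and Geiss, Montgomery-Smith and Saksman \cite{GMS} proved that it cannot be lowered. Ba\~nuelos and Os\k{e}kowski \cite{BO} went on to identify the norms of all real combinations. Very recently, $p^*-1$ was shown to be the norm of the full Beurling--Ahlfors transform \cite{A+}.

On discrete groups the chain rule is missing, and these results do not carry over automatically. Domelevo and Petermichl \cite{DP} nevertheless obtained the same constant for combinations of squares of discrete Riesz transforms. They represent the operator by heat extensions, extract a Bellman function of four variables from Burkholder's theorem, mollify it, and integrate a dissipation estimate to reach a bilinear embedding. Sharpness is imported from the continuous case by refining the mesh.

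The other proofs known to us are probabilistic. Arcozzi, Domelevo and Petermichl \cite{ADP} write the operator as a conditional expectation of a stochastic integral with jumps, and apply Wang's continuous time extension \cite{Wan} of Burkholder's inequality. See \cite{DOP} for the Choi constants and \cite{DP26} for mixed differences. The earlier theorem of Ba\~nuelos and Bogdan \cite{BB} on L\'evy multipliers, which also rests on \cite{Wan}, covers the same symbols on $\R^N$.

In this text we do not represent the operator at all. We use only the difference equation that links a function $f$ to its transform. For $1<p\le2$, Burkholder's function $U(x,y)$ is concave along lines of slope at most one, and it is also \emph{convex} in $y$. Together with the equation, these two properties show that the mean of $U$ cannot decrease when both functions are averaged over the edges in a suitable direction. On a finite group, that mean is therefore largest at a pair of constants, and the estimate follows. For sharpness we glue periodic functions along slabs, which on a lattice requires no cut-off.

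Several ingredients are borrowed. The explicit function and its size and concavity properties are Burkholder's \cite{Bur88}; we verify them for completeness. The abstract function of Section~\ref{s:choi} is also his, and its convexity in $y$ was used, for another purpose, in \cite[Section~3]{BO}. Lemma~\ref{l:average} can be read as one step of a martingale transform followed at once by a conditional expectation. In this respect it descends from \cite{GV,BB,ADP} and from Rota's dilation \cite{Rot}, and it is akin to the averages of martingale transforms on the discrete cube in \cite{HN}. The gluing is a lattice version of lamination \cite{Dac}, applied to $R_1^2-R_2^2$ in \cite{BSV}. What we add is the reduction of the upper estimate to Lemma~\ref{l:average} and a maximum principle, and a short lower bound that stays on the lattice.

\section{Definitions and main results}

Let $Q=G_1\times\dots\times G_N$, where each $G_i$ is $\Z$ or $\Z/m_i\Z$ with $m_i\ge2$. We use counting measure on $Q$ and write $e_i$ for the generator of the $i$th factor. Put
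\[
\partial^i_+f(n)=f(n+e_i)-f(n),\qquad \partial^i_-f(n)=f(n)-f(n-e_i),
\]
and, for $\alpha\in\C^N$,
\[
\Delta_i=\partial^i_+\partial^i_-=\partial^i_+-\partial^i_-,\qquad
\Delta=\sum_{i=1}^N\Delta_i,\qquad
\Delta_\alpha=\sum_{i=1}^N\alpha_i\Delta_i .
\]
The Riesz transforms are given by $R^i_\pm\sqrt{-\Delta}=\partial^i_\pm$ and vanish on constants. We study
\[
R^2_\alpha=\sum_{i=1}^N\alpha_iR_i^2,\qquad R_i^2=R^i_+R^i_- .
\]
Throughout, $1<p<\infty$, $q=p/(p-1)$ and $p^*=\max\{p,q\}$. If $Q$ is finite, $\av f$ is the mean of $f$. The two main results of \cite{DP} are the following.

\begin{theorem}\label{t:main}
If $|\alpha_i|\le1$ for all $i$, then $R^2_\alpha$ has norm at most $p^*-1$ on $L^p(Q,\C)$. On $\Z^N$ with $N\ge2$, the norm equals $p^*-1$ for every real $\alpha$ with $\min\alpha=-1$ and $\max\alpha=1$, for instance for $R_1^2-R_2^2$.
\end{theorem}

For $a\le b$, the Choi constant $\mathfrak C_{a,b,p}$ is the least $C$ such that
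\begin{equation}\label{e:choi}
\Big\|\sum_{k=1}^nv_kd_k\Big\|_p\le C\,\Big\|\sum_{k=1}^nd_k\Big\|_p
\end{equation}
for all real mean zero martingale differences $d_k\in L^p$ and all predictable $v_k\in[a,b]$; see \cite{Cho,BO}. (Allowing a starting term does not change the constant: multiply by an independent random sign.)

\begin{theorem}\label{t:choi}
Let $\alpha$ be real, $a=\min\alpha$ and $b=\max\alpha$. Then $\|R^2_\alpha f\|_p\le\mathfrak C_{a,b,p}\|f\|_p$ for real $f\in L^p(Q)$, where we assume $\av f=0$ if $Q$ is finite and $0\notin[a,b]$. On $\Z^N$ the constant is optimal.
\end{theorem}

The proviso on the mean is not stated in \cite{DP}, but it is needed. For $\alpha\equiv1$ on a finite group, $R^2_\alpha f=\av f-f$, and this operator can have norm greater than $\mathfrak C_{1,1,p}=1$.

We need little Fourier analysis. The characters of $Q$ are $n\mapsto e^{2\pi\mathrm i\,n\cdot\xi}$, with $\xi_i\in\R/\Z$ or $\xi_i\in m_i^{-1}\Z/\Z$ according to the factor. The symbol of $\Delta_i$ is $-4\sin^2(\pi\xi_i)$, so that of $R^2_\alpha$ is
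\[
M_\alpha(\xi)=-\frac{\sum_i\alpha_i\sin^2(\pi\xi_i)}{\sum_i\sin^2(\pi\xi_i)},\qquad M_\alpha(0)=0 .
\]
In particular,
\begin{equation}\label{e:identities}
\Delta R^2_\alpha=R^2_\alpha\Delta=-\Delta_\alpha,\qquad (R^2_\alpha)^*=R^2_{\bar\alpha}.
\end{equation}

Both upper estimates come from one inequality. It replaces the bilinear embeddings of \cite{DP}, which we neither use nor reprove. Let $\K$ be $\R$ or $\C$, and let $\alpha\in\K^N$. Call a continuous function $U:\K^2\to\R$ \emph{admissible} if
\begin{itemize}
\item[(C1)] $y\mapsto U(x,y)$ is convex for every $x$;
\item[(C2)] $U(x+h,y+\alpha_ih)+U(x-h,y-\alpha_ih)\le2U(x,y)$ for all $x,y,h\in\K$ and all $i$.
\end{itemize}

\begin{theorem}\label{t:jensen}
Let $Q$ be finite and $U$ admissible. If $f,g:Q\to\K$ satisfy $\Delta g=\Delta_\alpha f$, then
\[
\av{U(f,g)}\le U(\av f,\av g).
\]
\end{theorem}

\section{The $p^*-1$ estimate}

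\subsection{Averaging inequality}

Let $Q$ be finite and $U$ admissible. Write
\[
\Psi(f,g)=\av{U(f,g)},\qquad A_if(n)=\tfrac12\big(f(n)+f(n+e_i)\big).
\]

\begin{lemma}\label{l:average}
If $\Delta g=\Delta_\alpha f$, then
\[
\Psi(f,g)\le\frac1N\sum_{i=1}^N\Psi(A_if,A_ig).
\]
\end{lemma}

\begin{proof}
Consider the $2N$ functions
\[
g_i^\pm=g\pm\tfrac12\big(\partial^i_\pm g-\alpha_i\partial^i_\pm f\big).
\]
Their average is $g+\frac1{4N}(\Delta g-\Delta_\alpha f)=g$. Hence (C1) gives
\[
\Psi(f,g)\le\frac1{2N}\sum_{i=1}^N\big(\Psi(f,g_i^+)+\Psi(f,g_i^-)\big).
\]
Now fix $i$ and $n$, and set $x=A_if(n)$, $y=A_ig(n)$ and $h=\frac12\partial^i_+f(n)$. At the two ends of the edge from $n$ to $n+e_i$ we have
\[
(f,g_i^+)(n)=(x-h,\,y-\alpha_ih),\qquad (f,g_i^-)(n+e_i)=(x+h,\,y+\alpha_ih).
\]
Applying (C2) and taking the mean over $n$ gives $\Psi(f,g_i^+)+\Psi(f,g_i^-)\le2\Psi(A_if,A_ig)$.
\end{proof}

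\subsection{Burkholder's function: size and convexity}

By duality we shall only need $p\le2$. In this range Burkholder's function satisfies (C1) without modification.

\begin{lemma}\label{l:burkholder}
Let $1<p\le2$ and $r=p-1$. The function
\[
U(x,y)=p^{2-p}\big(|y|-|x|/r\big)\big(|x|+|y|\big)^{p-1},\qquad x,y\in\C,
\]
is admissible whenever all $|\alpha_i|\le1$, and $U(x,y)\ge|y|^p-(|x|/r)^p$.
\end{lemma}

\begin{proof}
Fix $h,k\in\C$ and consider $U$ along the line $(x+th,y+tk)$, $t\in\R$. By continuity, in proving convexity or concavity in $t$ we may assume $x\notin\R h$ and $y\notin\R k$. Then $X=|x+th|$ and $Y=|y+tk|$ are positive and smooth. With $S=X+Y$ we have $U=p^{2-p}(S^p-qXS^{p-1})$, so
\[
p^{p-3}\,U'=S^{p-2}(YY'-XX')-\frac{2-p}{p-1}S^{p-1}X'.
\]
Since $(YY'-XX')'=|k|^2-|h|^2$ and $YY'-XX'+SX'=YS'$, it follows that
\[
p^{p-3}\,U''=S^{p-2}\big(|k|^2-|h|^2\big)-(2-p)S^{p-3}Y(S')^2-\frac{2-p}{p-1}S^{p-1}X''.
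\]
If $|k|\le|h|$, all three terms are nonpositive, because $X$ is convex. This gives (C2). If $h=0$, then $X''=0$ and $|S'|\le|k|$. As $(2-p)Y\le S$, we get $U''\ge0$, which is (C1).

For the size estimate we may assume $|x|=r$, by homogeneity and continuity. With $Y=|y|$, the claim reads
\[
Y^p-1\le p^{1-r}(Y-1)(Y+r)^r .
\]
If $Y\ge1$, then $\frac{Y+1}2\le\frac{Y+r}{p}$, and the concavity of $t^r$ gives
\[
Y^p-1=p\int_1^Yt^r\,dt\le p(Y-1)\Big(\frac{Y+1}2\Big)^r\le p(Y-1)\Big(\frac{Y+r}p\Big)^r .
\]
If $Y\le1$, we use the weighted arithmetic--geometric mean inequalities $p^{1-r}(Y+r)^r\le1+rY$ and $Y^r\le1-r+rY$. They give
\[
p^{1-r}(1-Y)(Y+r)^r\le(1-Y)(1+rY)=1-Y(1-r+rY)\le1-Y^p.\qedhere
\]
\end{proof}

\subsection{Maximum principle}

\begin{proof}[Proof of Theorem \ref{t:jensen}]
Put $\mathcal E(f,g)=\|f\|_2^2+\|g\|_2^2$. By the parallelogram law,
\begin{equation}\label{e:energy}
\mathcal E(A_if,A_ig)=\mathcal E(f,g)-\tfrac14\,\mathcal E(\partial^i_+f,\partial^i_+g).
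\end{equation}
Let $\mathcal K$ be the set of solutions $(f',g')$ of $\Delta g'=\Delta_\alpha f'$ that have the same means as $(f,g)$ and satisfy $\mathcal E(f',g')\le\mathcal E(f,g)$. This set is compact. Each $A_i$ maps it into itself, by \eqref{e:energy} and because $A_i$ preserves means and commutes with differences.

Among the maximizers of $\Psi$ on $\mathcal K$, choose one, $(f_0,g_0)$, with the least value of $\mathcal E$. By Lemma~\ref{l:average}, every pair $(A_if_0,A_ig_0)$ is again a maximizer. Then \eqref{e:energy} forces $\partial^i_+f_0=\partial^i_+g_0=0$ for all $i$. So $f_0$ and $g_0$ are the constants $\av f$ and $\av g$, and
\[
\Psi(f,g)\le\Psi(f_0,g_0)=U(\av f,\av g).\qedhere
\]
\end{proof}

\subsection{Proof of the estimate in Theorem \ref{t:main}}

Let $Q$ be finite and $1<p\le2$. The function $g=-R^2_\alpha f$ has mean zero, and $\Delta g=\Delta_\alpha f$ by \eqref{e:identities}. Lemma~\ref{l:burkholder} and Theorem~\ref{t:jensen} give
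\[
\av{|g|^p}-(p^*-1)^p\av{|f|^p}\le\av{U(f,g)}\le U(\av f,0)\le0 .
\]
The case $p>2$ follows by duality, since $(R^2_\alpha)^*=R^2_{\bar\alpha}$.

If $Q$ is infinite, it suffices to treat finitely supported $f$. Let $Q_m$ be obtained by replacing each factor $\Z$ with $\Z/m\Z$. For large $m$ we may regard $f$ as a function on $Q_m$ with the same norm. The value $R^2_\alpha f(n)$ computed on $Q_m$ is a Riemann sum for the integral
$\int M_\alpha(\xi)\hat f(\xi)e^{2\pi\mathrm i\,n\cdot\xi}\,d\xi$
that gives its value on $Q$. The integrand is bounded, and continuous off $\xi=0$, so these sums converge. By Fatou's lemma,
\begin{equation}\label{e:fatou}
\|R^2_\alpha f\|_{L^p(Q)}\le\liminf_{m\to\infty}\|R^2_\alpha f\|_{L^p(Q_m)},
\end{equation}
and the right hand side is at most $(p^*-1)\|f\|_p$.\qed

\section{The Choi constant}\label{s:choi}

Here the explicit function is replaced by a supremum. We state its elementary properties in a form that will also serve for sharpness. Put $V_C(x,y)=|y|^p-C^p|x|^p$.

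\begin{lemma}\label{l:sup}
Let $\mathcal P$ be a nonempty family of pairs $(X,Y)$ of real random variables in $L^p$, stable under multiplication by real numbers and such that $\|Y\|_p\le c\|X\|_p$. For $C>c$, the function
\[
B(x,y)=\sup_{(X,Y)\in\mathcal P}\E\,V_C(x+X,y+Y),\qquad x,y\in\R,
\]
is finite, continuous and convex in $y$. Moreover $B\ge V_C$, $B(0,0)=0$, and $B(\lambda x,\lambda y)=|\lambda|^pB(x,y)$ for real $\lambda$.
\end{lemma}

\begin{proof}
Since $(0,0)\in\mathcal P$, we have $B\ge V_C$. With $t=\|X\|_p$, the expectation is at most
\[
(|y|+ct)^p-C^p(t-|x|)_+^p ,
\]
which tends to $-\infty$ as $t\to\infty$. So, for $(x,y)$ in a bounded set, only pairs with bounded $t$ matter. For these pairs the expectations are uniformly bounded and uniformly Lipschitz in $(x,y)$. Thus $B$ is finite and continuous. The other properties are immediate from the definition.
\end{proof}

\begin{proof}[Proof of the estimate in Theorem \ref{t:choi}]
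Apply Lemma~\ref{l:sup} to the pairs $(\sum d_k,\sum v_kd_k)$ of \eqref{e:choi}, with $C>c=\mathfrak C_{a,b,p}$. Given two such pairs, $h\in\R$ and $v\in[a,b]$, we can form a third: toss a fair coin, take the first step $\pm(h,vh)$, and continue with one pair or the other according to the sign. Hence
\begin{equation}\label{e:slopes}
B(x+h,y+vh)+B(x-h,y-vh)\le2B(x,y),\qquad a\le v\le b,
\end{equation}
and $B$ is admissible. On a finite group, Theorem~\ref{t:jensen} now gives
\[
\av{V_C(f,-R^2_\alpha f)}\le B(\av f,0).
\]
The right hand side vanishes if $\av f=0$. If $0\in[a,b]$, it is nonpositive for every $f$, by \eqref{e:slopes} with $x=y=v=0$ and the evenness of $B$. Let $C$ decrease to $c$.

For infinite $Q$ we use \eqref{e:fatou}. Subtracting from $f$ its mean on $Q_m$ leaves $R^2_\alpha f$ unchanged, and alters $\|f\|_p$ by at most $|Q_m|^{-1/q}\|f\|_1$, which tends to $0$.
\end{proof}

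\section{Sharpness}

Let $\alpha$ be real, let $c$ be the norm of $R^2_\alpha$ on $L^p(\Z^N,\R)$, and fix $C>c$. By \eqref{e:identities}, $\|\Delta_\alpha w\|_p\le c\|\Delta w\|_p$ for finitely supported real $w$. Let $u$ be real and periodic in every variable, and let $\av\cdot$ denote the mean over a period cell. Take $w=u\mathbf 1_{[0,L)^N}$ and let $L\to\infty$. The boundary contributes only $O(L^{N-1})$ bounded terms, so
\[
\av{|\Delta_\alpha u|^p}\le c^p\av{|\Delta u|^p}.
\]
Therefore Lemma~\ref{l:sup} applies to
\[
B(x,y)=\sup_{u\text{ periodic}}\av{V_C(x+\Delta u,\,y+\Delta_\alpha u)} .
\]

\begin{lemma}\label{l:glue}
This function $B$ satisfies \textup{(C2)}.
\end{lemma}

\begin{proof}
Fix $i$, $h$ and periodic functions $u_+,u_-$, and let $L$ be a large multiple of all their periods. Split $\Z^N$ into the set $\Omega_+$ where $n_i\in[0,L)$ modulo $2L$, and its complement $\Omega_-$. The function equal to $\pm h$ on $\Omega_\pm$ has mean zero, so it is $\Delta_iw$ for some $2L$-periodic $w$ depending only on $n_i$. Put $u=w+u_\pm$ on $\Omega_\pm$. Then
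\[
(\Delta u,\Delta_\alpha u)=(\pm h+\Delta u_\pm,\ \pm\alpha_ih+\Delta_\alpha u_\pm)\quad\text{on }\Omega_\pm,
\]
except on the layers $n_i\equiv-1,0,L-1,L$. These layers have density $2/L$, and on them both sides are bounded independently of $L$. Letting $L\to\infty$ gives
\[
2B(x,y)\ge\sum_\pm\av{V_C(x\pm h+\Delta u_\pm,\ y\pm\alpha_ih+\Delta_\alpha u_\pm)} .
\]
Take the supremum over $u_+$ and $u_-$.
\end{proof}

\begin{proof}[Sharpness in Theorem \ref{t:main}]
Suppose that $1$ and $-1$ occur among the $\alpha_i$. By Lemma~\ref{l:glue} and continuity, the function
\[
\varphi(t)=B(1+t,t)+B(1+t,-t)
\]
is concave. Convexity in $y$ and homogeneity give
\[
\varphi(t)\ge2B(1+t,0)=|1+t|^p\varphi(0),
\]
with equality at $t=0$. A supporting line of $\varphi$ at $0$ must then be tangent to the right hand side, so $\varphi(t)\le(1+pt)\varphi(0)$. At $t=-1/p$ we obtain
\[
0\ge\varphi(-1/p)\ge2V_C(1-1/p,\,1/p)=2p^{-p}\big(1-C^p(p-1)^p\big).
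\]
As $C>c$ was arbitrary, $c\ge1/(p-1)$. The operator is self-adjoint, so the same bound for the exponent $q$ gives $c\ge1/(q-1)=p-1$. Thus $c\ge p^*-1$.
\end{proof}

\begin{proof}[Sharpness in Theorem \ref{t:choi}]
Write $v\in[a,b]$ as $\theta a+(1-\theta)b$. Convexity in $y$ gives
\[
B(x\pm h,y\pm vh)\le\theta B(x\pm h,y\pm ah)+(1-\theta)B(x\pm h,y\pm bh).
\]
Adding the two signs and using Lemma~\ref{l:glue}, we see that $B$ is concave on every line with slope in $[a,b]$. By homogeneity, $|B|$ is at most a multiple of $|x|^p+|y|^p$. If $X_k$ and $Y_k$ are the partial sums of $d_k$ and $v_kd_k$, the conditional Jensen inequality shows that $\E B(X_k,Y_k)$ is nonincreasing in $k$. Hence $\E V_C(X_n,Y_n)\le B(0,0)=0$, which means $\mathfrak C_{a,b,p}\le C$. Let $C$ decrease to $c$.
\end{proof}

Finally, \eqref{e:fatou} shows that the constants in both theorems are also the best ones valid on $(\Z/m\Z)^N$ uniformly in $m$.

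\end{document}
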